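\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\def\Z{{\bf Z}}
\def\E{{\bf E}}
\def\Prob{{\bf P}}
\def\D{{\cal D}}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\fa{\varphi}
\def\e{\varepsilon}
\def\pf{\noindent{\it Proof.}~}
\def\gap{\vskip2mm\noindent}

\begin{document}

\begin{center}
{\Large Bounds on the speed and the radius of multi-particle\\ diffusion limited aggregation at low density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
We study multi-particle diffusion limited aggregation on $\Z^d$, fed by independent random walks or by the symmetric exclusion process of density $\mu\le1$. In the plane we prove that the speed of growth is $O(\mu^2)$, and that Kesten's bound $Cn^{2/3}$ on the radius of an aggregate of $n$ sites holds at all times with a constant independent of $\mu$. For $d=3$ the speed is $O(\mu/\sqrt{\log(e/\mu)})$. The bounds on the speed persist if attachment is allowed only in prescribed directions, and in this class of models they are of the right order in every dimension $d\ge2$.\footnote{{\it key words}: multi-particle DLA, growth rate, Beurling estimate, moving boundary, exclusion process}
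\end{abstract}

\section{Introduction and main results}

The subject of this paper is multi-particle diffusion limited aggregation (MDLA), in which a cluster grows from the origin of $\Z^d$ by capturing particles from a diffusing gas of density $\mu$. We take $d\ge2$ and seek bounds on the growth that are uniform in time and in $\mu\in(0,1]$. The model goes back to Rosenstock and Marquardt \cite{RM} and Voss \cite{V}, and the classical DLA of \cite{WS} is its formal limit as $\mu\to0$.

For $d=1$ and independent particles the cluster grows like $t^{1/2}$, $t^{2/3}$ or $t$ according as $\mu<1$, $\mu=1$ or $\mu>1$ (\cite{KS}, \cite{ENS}, \cite{S}). Much less is known for $d\ge2$. The growth is at most linear \cite{KS}. Sidoravicius and Stauffer \cite{SS} proved that it is linear with positive probability for the exclusion model at high density, and Sly \cite{S} proved linear growth for independent particles of sufficiently high density. Planar scaling limits are studied in \cite{NSZ}.

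For small $\mu$, Uwaha and Saito \cite{US} predicted that the speed is of order
\begin{equation}\label{US}
\mu^{1/(d-D)},
\end{equation}
where $D$ is the fractal dimension of DLA. In the plane $D\ge 3/2$ by a theorem of Kesten, so (\ref{US}) calls for a speed $O(\mu^2)$. To our knowledge nothing better has been available than the bound $O(\mu)$ obtained by counting paths. The difficulty is that Kesten's argument uses the harmonic measure of a cluster at rest. A tip advancing at speed $v$ changes after a time $1/v$, whereas the gas takes a time $1/v^2$ to be depleted over the relevant distance $1/v$.
\vskip2mm

Let $X_t$ be the simple random walk on $\Z^d$ with jump rate one. We write $P_x$ for its law, $\Delta$ for its generator, $p_t$ for its transition function and $H_\Ga=\inf\{t\ge0:X_t\in\Ga\}$. The {\it free trajectories} of the gas are given in one of two ways.
\gap
(I) They form a Poisson process of paths with intensity $\mu\sum_xP_x$.
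\gap
(E) Initially each site carries a label. The labels at the ends of an edge are exchanged at the rings of a Poisson clock of rate $1/2d$ attached to the edge. Independently of everything else, each label is a particle with probability $\mu$.
\vskip2mm

Fix a set $\D$ of unit vectors of $\Z^d$. The aggregate $A_t$ starts from $A_0=\{0\}$, and particles initially at $0$ are absorbed. A particle that has not been absorbed is {\it active}. When the trajectory of an active particle jumps at time $t$ from $x$ to a site $y\in A_{t-}$, the particle is absorbed. If moreover $x-y\in\D$, then $x$ joins the aggregate as a {\it child} of $y$, and any other particle at $x$ is absorbed too. Thus a particle is active at time $t$ if and only if its trajectory lies outside $A_s$ at every time $s\le t$.

MDLA is the case in which $\D$ contains all $2d$ unit vectors. Then (I) is the model of \cite{KS}, \cite{S} and (E) is that of \cite{SS}. We denote probability and expectation for the whole system by $\Prob$ and $\E$, use the maximum norm $\|x\|$, and put
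$$R_t=\max\{\|x\|:x\in A_t\}.$$

For classical DLA Kesten proved the following.

\begin{Thm}\label{thm1} {\rm(\cite{K1})}~ There is a constant $C$ such that, almost surely, the planar DLA cluster of $n$ sites has radius at most $Cn^{2/3}$ for all large $n$.
\end{Thm}

Our aim is to establish the counterpart of this theorem at positive density, together with the bound on the speed that (\ref{US}) calls for. Put
$$v_2(\mu)=\mu^2,\qquad v_3(\mu)=\frac{\mu}{\sqrt{\log(e/\mu)}},\qquad v_d(\mu)=\mu\quad(d\ge4).$$

\begin{Thm}\label{thm2}~ Let $d\ge2$. There is a constant $C$, depending only on $d$, such that for either gas, every $\D$ and every $\mu\in(0,1]$,
\begin{equation}\label{R1}
\limsup_{t\to\infty}\frac{R_t}{t}\le Cv_d(\mu)\qquad\mbox{a.s.}
\end{equation}
If $d=2$, then for all $t>0$ and all integers $r\ge C\big(\mu^2t+(\mu t)^{2/3}\big)$,
\begin{equation}\label{R2}
\Prob[R_t\ge2r]\le 8re^{-r}.
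\end{equation}
\end{Thm}

In the last section we show that for the gas (I) and $\D=\{e_1\}$ one has $\liminf R_t/t\ge cv_d(\mu)$ a.s.\ (Theorem \ref{thm4}). Hence $v_d(\mu)$ is exactly the order of the largest speed in this class of models.

\gap
{\sc Remark 1.}~ (i) For MDLA itself our results are upper bounds. We do not decide whether its speed is positive for small $\mu$, and we do not prove (\ref{US}). What follows from Theorem \ref{thm2} is that if the planar speed is $\mu^{\beta+o(1)}$, then $\beta\ge2$. Under (\ref{US}), any larger exponent would amount to improving Theorem \ref{thm1}.

(ii) The order $\mu^2$ is also that of the speed of Ivantsov's parabolic crystal \cite{I} in the plane, when the supersaturation is $\mu$ and the tip radius is one lattice spacing.
\vskip2mm

The next result compares the radius with the number of sites. The density does not appear in it.

\begin{Thm}\label{thm3}~ There are absolute constants $C,c>0$ such that for planar MDLA with either gas, every $\mu\in(0,1]$ and every $r\ge1$,
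$$\Prob\Big[\,R_t\ge r\ \mbox{ and }\ R_t>C|A_t|^{2/3}\ \mbox{ for some }t\ge0\,\Big]\le Ce^{-cr}.$$
\end{Thm}

\noindent
{\sc Remark 2.}~ The two terms in the condition for (\ref{R2}) are equal at time $\mu^{-4}$, where their common value is $\mu^{-2}$. Theorem \ref{thm3} covers the radii on both sides of $\mu^{-2}$. Its proof needs a version of (\ref{R2}) that is sharper by a logarithm for small radii (Proposition \ref{prop}).
\vskip2mm

As in \cite{K1}, we sum over the possible lines of descent in the aggregate. The weight of a line is bounded by a product of one-particle survival probabilities in which the growing line is the obstacle (Lemma \ref{lem2}). For $d=2$ the main step is a Beurling estimate for an obstacle with a moving tip, with no loss in the exponent (Lemma \ref{lem4}). For $d\ge3$ the motion of the tip may be ignored. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 2 and 3, respectively.

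The letters $C,c$ stand for positive constants that depend only on $d$ and may change from line to line. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. For the Mecke formula and the Harris inequality for Poisson processes we refer to \cite{LP}, Theorems 4.4 and 20.4. The process is defined jump by jump up to a possible explosion; the bound (\ref{count}) below, valid in all dimensions, shows that none occurs.

\section{Proof of Theorem \ref{thm2}}

Let $T(x)\le\infty$ be the time at which $x$ joins the aggregate. Fix a site $x_0$ and a finite set $\Ga$, put $T=T(x_0)$, and suppose that the event
$$\Omega_\Ga=\{T<\infty,\ A_T=\Ga\}$$
has positive probability.

\begin{Lem}\label{lem1}~ For any sites $y_1,\dots,y_k$, the conditional expectation given $\Omega_\Ga$ of the number of ordered $k$-tuples of distinct particles that are active and located at $y_1,\dots,y_k$ at time $T$ is at most $\mu^k$.
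\end{Lem}

\pf Particles that are active at time $T$ have had no effect on the aggregate up to that time. In case (I) the Mecke formula therefore bounds the expectation restricted to $\Omega_\Ga$ by $\mu^k\Prob[\Omega_\Ga]$, because the paths that are at a given site at a given time have intensity measure $\mu$.

In case (E) fix $k$ distinct labels. Consider the event that $\Omega_\Ga$ occurs, that these labels avoid the aggregate up to time $T$, and that they are then at $y_1,\dots,y_k$. It does not depend on which of these labels are particles, and all of them are particles with probability $\mu^k$. Different choices of labels give disjoint events, so summation yields the same bound. \qed

Let $x_0,x_1,\dots,x_n$ be a self-avoiding nearest neighbour path with $x_1,\dots,x_n\notin\Ga$. We call it a {\it line} if each $x_k$ is a child of $x_{k-1}$. Given $0=t_0<t_1<\dots<t_n$, put
$$\Ga_k=\Ga\cup\{x_1,\dots,x_k\},\qquad \Ga(t)=\Ga\cup\{x_j:t_j\le t\},$$
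$$\rho(t,y)=P_y[X_s\notin\Ga(t-s)\mbox{ for }0\le s\le t],\qquad \rho_k=\rho(t_k-,x_k).$$
Between the times $t_k$, the function $\rho$ vanishes on $\Ga(t)$ and solves $\partial_t\rho=\Delta\rho$ elsewhere. At time $t_k$ its value at $x_k$ is reset to zero.

\begin{Lem}\label{lem2}~ For $\la>0$,
\begin{equation}\label{chain}
\E\Big[e^{-\la(T(x_n)-T)};\ x_0,\dots,x_n\mbox{ is a line}\,\Big|\,\Omega_\Ga\Big]
\le\Big(\frac{\mu}{2d}\Big)^n\int_{0<t_1<\dots<t_n}e^{-\la t_n}\prod_{k=1}^n\rho_k\,dt_k .
\end{equation}
\end{Lem}

\pf Count time from $T$ and keep only the particles then active. By the strong Markov property their trajectories continue as a free gas. Suppose the path is a line, with attachment times $t_k$. Then for each $k$ some particle jumps from $x_k$ to $x_{k-1}$ at time $t_k$, after lying outside $\Ga(t)$ at all times $t<t_k$. These $n$ particles are distinct. It suffices to bound the expected sum of $e^{-\la t_n}$ over all sequences of jumps with these properties.

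In case (I) the particles move independently. By reversibility, $\rho_k$ is the sum over all starting sites of the probability that a walk avoids $\Ga(\cdot)$ before time $t_k$ and is at $x_k$ at time $t_k-$. The required jump has rate $1/2d$. Hence Lemma \ref{lem1} gives (\ref{chain}).

In case (E) apply the Mecke formula to the clocks. This produces the factor $(2d)^{-n}dt_1\cdots dt_n$ and inserts a ring of the edge $\{x_{k-1},x_k\}$ at each time $t_k$. Let $\zeta_t$ be the set of positions of the particles that have avoided $\Ga(\cdot)$ up to time $t$. The $k$th inserted ring merely deletes $x_k$ from $\zeta$. Let $E_k$ be the event that $x_j\in\zeta_{t_j-}$ for $1\le j\le k$. We claim that for finite $B\subset\Z^d$ and $t_k\le t<t_{k+1}$ (with $t_{n+1}=\infty$),
\begin{equation}\label{corr}
f(t,B):=\Prob[E_k,\ B\subset\zeta_t\,|\,\Omega_\Ga]\le\mu^{k+|B|}\rho_1\cdots\rho_k\prod_{y\in B}\rho(t,y).
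\end{equation}
The case $k=n$, $B=\emptyset$ is what we need.

At $t=0$ the claim follows from Lemma \ref{lem1}. It passes from $t_k-$ to $t_k$: if $x_k\in B$ both sides vanish, and otherwise we use it for $B\cup\{x_k\}$. Between these times we argue as for Liggett's correlation inequality (\cite{Li}, Proposition VIII.1.7). Both $f$ and $g(t,B)=\prod_{y\in B}\rho(t,y)$ vanish when $B$ meets $\Ga(t)$. For the other sets $B$ we have $\partial_tf=Lf$, where
$$Lf(B)=\frac1{2d}\sum_{y\in B}\ \sum_{z\sim y,\ z\notin B}\big[f(B\cup\{z\}\setminus\{y\})-f(B)\big],$$
while
$$(\partial_t-L)g(t,B)=\frac1{2d}\sum_{\{y,z\}\subset B,\ y\sim z}\big(\rho(t,y)-\rho(t,z)\big)^2g(t,B\setminus\{y,z\})\ge0 .$$
On sets of a given size $L$ is a bounded Markov generator, so (\ref{corr}) is preserved by the maximum principle. \qed

\gap
{\bf 2.1.~ The case $d=2$}
\vskip2mm

For an integer $r\ge1$ define
$$\fa(s)=\begin{cases}s^{-1/4}&(0<s\le r^2),\\[1mm] \dfrac{r^{-1/2}}{1+\log(s/r^2)}&(s\ge r^2),\end{cases}
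\qquad
\psi(m)=\begin{cases}m^{-1/2}&(0<m\le r),\\[1mm] \dfrac{r^{-1/2}}{1+\log(m/r)}&(m\ge r).\end{cases}$$
Then $\psi(m)=\fa(m(m\wedge r))$. Both functions decrease, and for $0<a\le1$,
\begin{equation}\label{reg}
\fa(as)\le2a^{-1/2}\fa(s),\qquad\psi(am)\le2a^{-1/2}\psi(m).
\end{equation}
No constant below depends on $r$.

\begin{Prop}\label{prop}~ There is an absolute constant $\e_0>0$ with the following property. If $\mu m\psi(m)\le\e_0$, then with probability at least $1-8re^{-r}$ every line $x_0,\dots,x_r$ with $\|x_0\|=r$ satisfies $T(x_r)-T(x_0)>rm$.
\end{Prop}

This implies the planar case of Theorem \ref{thm2}. Indeed, a site of norm at least $2r$ has an ancestor of norm $r$ at least $r$ generations earlier. For $m=t/r$ we have
$$\mu m\psi(m)\le\big(\mu\sqrt{t/r}\,\big)\vee\big(\mu t\,r^{-3/2}\big),$$
which is at most $\e_0$ under the hypothesis of (\ref{R2}). The bound (\ref{R1}) follows from (\ref{R2}) by the Borel--Cantelli lemma along integer times.

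The proof of Proposition \ref{prop} has three parts.

\gap
{\it Part 1: An obstacle at rest.}~ Let $\Lambda\subset\Z^2$ be connected and of diameter at least $r$, and let $x$ be within distance $2$ of $\Lambda$. Let $\sigma(\ell)$ be the exit time from the disc of radius $\ell$ about $x$. The discrete Beurling estimate (\cite{K2}; see also \cite{LL}, Section 6.8) states that
\begin{equation}\label{beur}
P_x[\sigma(\ell)<H_\Lambda]\le C\ell^{-1/2}\qquad(1\le\ell\le r).
\end{equation}

\begin{Lem}\label{lem3}~ For such $\Lambda$ and $x$, and all $S>0$,
\begin{equation}\label{stat}
P_x[H_\Lambda>S]\le C\fa(S).
\end{equation}
Moreover, if $S\ge1$, $0<s\le S$ and $S'=S-s/2$, then for every $y$,
\begin{equation}\label{visit}
P_y\big[H_\Lambda>S',\ X_u=x\mbox{ for some }u\in[s/2,S']\big]\le C\fa(s)\fa(S)\Big(1+\log\frac Ss\Big).
\end{equation}
\end{Lem}

\pf We use two standard facts about planar walks (\cite{LL}, Chapter 6). From any point of the disc of radius $2r$ about $x$, the walk hits $\Lambda$ before $\sigma(8r)$ with probability at least $c$. From its position at time $\sigma(8r)$, it reaches distance $\ell\ge16r$ before returning to that disc with probability at most $C/\log(\ell/r)$. Summing over the returns and using (\ref{beur}), we obtain
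$$P_x[\sigma(\ell)<H_\Lambda]\le C\fa(\ell^2)\qquad\mbox{for all }\ell\ge1.$$

In (\ref{stat}) we may suppose $S\ge1$. Let $4^J\le S<4^{J+1}$, $\sigma_j=\sigma(2^j)$ and $\sigma_{-1}=0$. If $H_\Lambda>S$, then either $\sigma_J<H_\Lambda$, or there is a least $j\in[0,J]$ with $\sigma_j-\sigma_{j-1}>2^{j-J-1}S$, and for this $j$ we have $\sigma_{j-1}<H_\Lambda$. Exit times from a disc of radius $2^j$ have exponential tails on the scale $4^j$. Hence
$$P_x[H_\Lambda>S]\le C\sum_{j=0}^J\fa(4^j)\exp(-c2^{J-j}),$$
and (\ref{stat}) follows from (\ref{reg}).

Let $p^\Lambda_u$ be the transition function of the walk killed on $\Lambda$. By symmetry and (\ref{stat}),
$$p_u^\Lambda(y,x)\le P_x[H_\Lambda>u/2]\,\sup_zp_{u/2}(z)\le C\fa(u)/u .$$
On the event in (\ref{visit}), the walk either is at $x$ at time $S'$ or jumps away from $x$ at some time $u\in[s/2,S']$. The bound (\ref{stat}) holds, with the same proof, at the neighbours of $x$. So the probability of the event is at most
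$$C\frac{\fa(S)}{S}+C\int_{s/2}^{S'}\frac{\fa(u)}{u}\,\fa(S'-u)\,du .$$
The first term is at most $C\fa(S)^2$, since $S\ge1$. The part $u\le S'/2$ of the integral is at most $C\fa(s)\fa(S)(1+\log(S/s))$. The remaining part is at most $CS^{-1}\fa(S)\int_0^S\fa(u)du\le C\fa(S)^2$ by (\ref{reg}). As $\fa(S)\le\fa(s)$, this proves (\ref{visit}). \qed

\gap
{\it Part 2: An obstacle with a moving tip.}~ Seen backwards in time, a growing line loses its sites one by one. We show that if it loses at most one site per time $m$ on average, then (\ref{stat}) remains true up to times of order $m(m\wedge r)$.

\begin{Lem}\label{lem4}~ There are absolute constants $\delta\in(0,1)$ and $C$ with the following property. Let $\Ga$ be connected and of diameter at least $r$. Let $x_0,\dots,x_k$ be a self-avoiding nearest neighbour path with $x_0\in\Ga$ and $x_1,\dots,x_k\notin\Ga$. Suppose that $s_j\ge(k-j)m$ for $1\le j<k$, and put
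$$Q(S)=P_{x_k}\big[H_\Ga>S,\ \ H_{\{x_j\}}>S\wedge s_j\ \mbox{ for }1\le j<k\big].$$
Then $Q(S)\le C\fa(S)$ for $0<S\le\delta m(m\wedge r)$.
\end{Lem}

\pf Let $S\ge1$. On the event defining $Q(S)$, either the walk avoids $\Ga_{k-1}$ up to time $S$, or there is a {\it smallest index} $j\in[1,k-1]$ such that it visits $x_j$ by time $S$. In the second case $s_j<S$, the visit occurs after time $s_j$, and the walk avoids the fixed set $\Ga_{j-1}$ during the whole of $[0,S]$. This set is connected, has diameter at least $r$ and is adjacent to $x_j$.

We apply (\ref{stat}) in the first case. In the second we use the Markov property at time $s_j/2$ and then (\ref{visit}). This gives
\begin{equation}\label{ren}
Q(S)\le C\fa(S)\bigg[1+\sum_{j:\,s_j<S}Q(s_j/2)\,\fa(s_j)\Big(1+\log\frac S{s_j}\Big)\bigg].
\end{equation}

Put $J=\delta(m\wedge r)$ and $K=\sup_{0<S\le Jm}Q(S)/\fa(S)$, which is finite. The ratio is at most $1$ for $S<1$. For $1\le S\le Jm$ we insert $Q(s_j/2)\le3K\fa(s_j)$ and $\fa(s)^2\le s^{-1/2}+r^{-1}$ in (\ref{ren}). Writing $i=k-j$ and comparing the sum with an integral, we find
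\begin{eqnarray*}
K&\le& C+CK\sum_{1\le i\le J}\Big(\frac1{\sqrt{im}}+\frac1r\Big)\Big(1+\log\frac Ji\Big)\\
&\le& C+CK\Big(6\sqrt{J/m}+2J/r\Big)\ \le\ C+8C\sqrt\delta\,K .
\end{eqnarray*}
Here $C$ does not depend on $\delta$. Choosing $\delta$ with $8C\sqrt\delta\le1/2$ gives $K\le2C$. \qed

\gap
{\it Part 3: Integration over the attachment times.}~ Let $\|x_0\|=r$, so that $\Ga=A_T$ is connected and has diameter at least $r$. We estimate the integral in (\ref{chain}) for $n=r$ and $\la=1/m$. Put
$$\tau_k=t_k-t_{k-1},\qquad m_k=\min_{0\le j<k}\frac{t_k-t_j}{k-j}.$$
Apply Lemma \ref{lem4} with $s_j=t_k-t_j$, with $m_k$ in place of $m$, and with $S=\delta(k/r)m_k(m_k\wedge r)$. Since $S\le km_k\le t_k$, we have $\rho_k\le Q(S)$. Therefore by (\ref{reg}),
\begin{equation}\label{rk}
\rho_k\le C\Big(\frac rk\Big)^{1/2}\psi(m_k)\le C\Big(\frac rk\Big)^{1/2}\Big(1\vee\frac m{m_k}\Big)^{1/2}\psi(m).
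\end{equation}

We pass from the $m_k$ to the $\tau_k$ by the covering argument used for one-sided maximal functions. For $\alpha>0$,
\begin{equation}\label{level}
\#\{k\le r:m_k<\alpha\}\le\tfrac32\,\#\{k\le r:\tau_k<3\alpha\}.
\end{equation}
To see this, take the largest $k$ with $m_k<\alpha$ and an interval of indices $(j,k]$ on which $\tau$ has mean less than $\alpha$. Repeat among the indices not exceeding $j$. We obtain disjoint intervals covering the set on the left, and in each of them at least two thirds of the $\tau_i$ are less than $3\alpha$. This proves (\ref{level}).

Integrating (\ref{level}) against $d\alpha/\alpha$ over $(0,m)$ and exponentiating, we get
$$\prod_{k=1}^r\Big(1\vee\frac m{m_k}\Big)^{1/2}\le\prod_{k=1}^r\Big(1\vee\frac{3m}{\tau_k}\Big)^{3/4}.$$
Also $\prod_{k\le r}(r/k)\le e^r$. By (\ref{rk}), the integral in (\ref{chain}) is thus at most
$$\bigg[C\psi(m)\int_0^\infty e^{-\tau/m}\Big(1\vee\frac{3m}\tau\Big)^{3/4}d\tau\bigg]^r\le\big[C_0m\psi(m)\big]^r$$
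with an absolute constant $C_0$, uniformly in $\Ga$ and in the path.

There are $8r$ choices of $x_0$ and at most $4^r$ paths from each. By Markov's inequality, the probability that one of them is a line with $T(x_r)-T(x_0)\le rm$ is at most $8re^r[C_0\mu m\psi(m)]^r$. Proposition \ref{prop} follows with $\e_0=e^{-2}/C_0$. \qed

\gap
{\bf 2.2.~ The case $d\ge3$}
\vskip2mm

Take $x_0=0$ and $\Ga=\{0\}$ in Lemma \ref{lem2}. Let $\theta$ be an independent exponential time of rate $\la$ and put $\omega_k=P_{x_k}[H_{\Ga_{k-1}}>\theta]$. Since $\rho_k\le P_{x_k}[H_{\Ga_{k-1}}>t_k-t_{k-1}]$, the integral in (\ref{chain}) is at most $\prod_k(\omega_k/\la)$. Let $\bar\omega^2$ be the maximum of $n^{-1}\sum_{k\le n}\omega_k^2$ over all self-avoiding paths of $n$ steps from $0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{count}
\Prob[R_t\ge n]\le e^{\la t}\,(\mu\bar\omega/\la)^n.
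\end{equation}
Hence $\limsup R_t/t\le\la$ a.s., provided $\mu\bar\omega\le e^{-2}\la$ for all large $n$. As $\bar\omega\le1$, this proves (\ref{R1}) for $d\ge4$, and also for $d=3$ when $\mu$ is bounded away from zero.

For $d=3$ and small $\mu$ it suffices to show that
\begin{equation}\label{om}
\bar\omega^2\le C/\log(1/\la)\qquad(\la\le1/4,\ n\ge\la^{-1/2}),
\end{equation}
since we may then take for $\la$ a large constant multiple of $v_3(\mu)$.

We use the formula for the increment of capacity, which is applied to long-range DLA in \cite{AAK}. By the Dirichlet principle,
$${\rm Cap}(\Lambda):=\la\sum_yP_y[H_\Lambda\le\theta]=\min\big\{\langle f,(\la-\Delta)f\rangle:\ f=1\mbox{ on }\Lambda\big\}.$$
Let $G$ be the Green function of the walk killed at time $H_{\Ga_{k-1}}\wedge\theta$. Then
$$P_y[H_{\Ga_k}\le\theta<H_{\Ga_{k-1}}]=\frac{G(y,x_k)}{G(x_k,x_k)}\,\omega_k,\qquad\la\sum_yG(y,x_k)=\omega_k.$$
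Moreover $G(x_k,x_k)\le2d$, because $x_k$ is adjacent to $\Ga_{k-1}$. Thus ${\rm Cap}(\Ga_k)-{\rm Cap}(\Ga_{k-1})\ge\omega_k^2/2d$, and $\sum_k\omega_k^2\le2d\,{\rm Cap}(\Ga_n)$.

Put $\ell=\la^{-1/2}$ and
$$f(y)=0\vee\Big(1-\frac{\log(1+{\rm dist}(y,\Ga_n))}{\log(1+\ell)}\Big).$$
For $1\le u\le4\ell$, at most $Cnu^2$ sites are within distance $u$ of $\Ga_n$. Summing over dyadic values of $u$ in this range, we find
$${\rm Cap}(\Ga_n)\le\frac{C}{(\log\ell)^2}\sum_u nu^2\Big[\frac1{u^2}+\frac{(\log(8\ell/u))^2}{\ell^2}\Big]\le\frac{Cn}{\log\ell}.$$
This proves (\ref{om}) and completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

Let $d=2$. Proposition \ref{prop} says that a set of diameter $r$ is in place for a time $rm$ before the radius reaches $2r$. We show that at least $cr^{3/2}$ particles must then have been absorbed.

For a deterministic set $\Lambda$ and a time interval $I$, let $Z(\Lambda,I)$ be the number of particles whose free trajectory visits $\Lambda$ during $I$. Put
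$$h_r(t)=\int_0^t\Big(\frac1{\sqrt s}\wedge\frac rs\Big)ds .$$

\begin{Lem}\label{lem5}~ Let $\Lambda$ consist of $r$ sites with distinct first coordinates, or with distinct second coordinates, and let $I$ have length $t$. Then for either gas
$$\E\big[e^{-Z(\Lambda,I)}\big]\le\exp\big(-c\mu rt/h_r(t)\big).$$
\end{Lem}

\pf Put $V=\sum_yP_y[H_\Lambda\le t]$ and $a=\mu(1-e^{-1})$. In case (I), $Z$ is a Poisson variable of mean $\mu V$, so $\E[e^{-Z}]=e^{-aV}$.

In case (E), let $\zeta$ be the set of positions, at the end of $I$, of the labels that have avoided $\Lambda$ during $I$. The argument for (\ref{corr}) with $k=0$, applied to all labels, gives $\Prob[B\subset\zeta]\le\prod_{y\in B}P_y[H_\Lambda>t]$. Expand the first product below over a finite set of sites and then let this set increase to $\Z^2$. We obtain
$$\E[e^{-Z}]=\E\prod_y\big(1-a+a{\bf 1}\{y\in\zeta\}\big)\le\prod_y\big(1-aP_y[H_\Lambda\le t]\big)\le e^{-aV}.$$
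(For comparisons of this kind see \cite{GHM}.)

It remains to bound $V$. Let $U$ be the time the walk spends in $\Lambda$ up to time $t$. The two coordinates of the walk are independent, so the hypothesis on $\Lambda$ gives $\sum_{z\in\Lambda}p_s(y-z)\le C(s^{-1/2}\wedge r/s)$ for every $y$. Hence
$$\sum_yE_y[U]=rt,\qquad\sum_yE_y[U^2]\le Crt\,h_r(t).$$
The Schwarz inequality yields $V\ge crt/h_r(t)$. \qed

\noindent
{\it Proof of Theorem \ref{thm3}.}~ Let $\sigma$ be the first time at which the radius reaches $2r$. It suffices to find an absolute constant $c_1>0$ such that, with $N=\lfloor c_1r^{3/2}\rfloor$,
\begin{equation}\label{goal}
\Prob[\sigma<\infty,\ |A_\sigma|\le N]\le Ce^{-cr}.
\end{equation}
The theorem then follows by summing over the possible values of $\lfloor R_t/2\rfloor$.

The function $m\psi(m)$ increases continuously from $0$ to $\infty$. Choose $m$ with $\mu m\psi(m)=\e_0$ and put $t=rm/2$. Direct integration gives $h_r(rm)\le2\sqrt r/\psi(m)$, and a change of variable gives $h_1(r^2t)\le rh_r(t)$. Consequently
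\begin{equation}\label{mass}
\frac{\mu r^2t}{h_1(r^2t)}\ \ge\ \frac{\mu rt}{h_r(t)}\ \ge\ \frac{\e_0}{4}\,r^{3/2}.
\end{equation}

Consider the pair $(\{0\},[0,r^2t])$, together with all pairs $(\Lambda,[it,(i+1)t])$ in which $0\le i<r^2$ is an integer and $\Lambda\subset[-r,r]^2$ is as in Lemma \ref{lem5}. There are at most $1+r^2(2r+1)^{2r}$ pairs. By Lemma \ref{lem5} and (\ref{mass}), each satisfies
$$\Prob[Z\le3N]\le\exp(3N-c_2r^{3/2})$$
with an absolute constant $c_2>0$. Take $c_1=c_2/6$. Then, outside an event of probability $Ce^{-r}$, we have $Z>3N$ for all the pairs.

Suppose in addition that the conclusion of Proposition \ref{prop} holds and that $\sigma<\infty$. Then $\sigma>2t$ and $R_{\sigma-2t}\ge r$. Being connected, $A_{\sigma-2t}$ contains one of our sets $\Lambda$. If $\sigma\le r^2t$, then $[\sigma-2t,\sigma]$ contains one of our intervals $[it,(i+1)t]$. If $\sigma>r^2t$, we use the first pair. In both cases every particle counted by the corresponding $Z$ has been absorbed by time $\sigma$, so more than $3N$ particles have been absorbed. For the gas (E) each site of the aggregate accounts for at most one particle, and (\ref{goal}) follows.

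For the gas (I), call a particle passive if it is absorbed without making the jump that causes an attachment. Let $W$ be the number of passive particles absorbed at the first $N$ sites of the aggregate. Such particles do not affect the growth, and each of them occupies one of $N$ space-time points determined by that growth. The Mecke formula gives
$$\E[W(W-1)\cdots(W-k+1)]\le(\mu N)^k\qquad(k\ge1).$$
Hence $\E[2^W]\le e^N$ and $\Prob[W\ge2N]\le(e/4)^N$. If $|A_\sigma|\le N$, then at most $N+W$ particles have been absorbed by time $\sigma$. This proves (\ref{goal}) in case (I) as well. \qed

\section{The speed of a needle}

We now show that the order in (\ref{R1}) is attained. Take the gas (I) and $\D=\{e_1\}$, so that $A_t=\{0,e_1,\dots,R_te_1\}$. The needle absorbs particles along its whole length and grows only at its tip.

\begin{Thm}\label{thm4}~ For $d\ge2$ and $0<\mu\le1$, the needle satisfies
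$$cv_d(\mu)\le\liminf_{t\to\infty}\frac{R_t}t\le\limsup_{t\to\infty}\frac{R_t}t\le Cv_d(\mu)\qquad\mbox{a.s.}$$
\end{Thm}

\pf Only the lower bound remains to be proved. We follow the approach of \cite{S} for $d=1$, in which the rate of growth is expressed through the past of the aggregate. A particle that avoids the needle before time $t$ does not affect it before that time. By the Mecke formula and reversibility, the counting process $R$ therefore has, in its own filtration, the intensity
$$\frac\mu{2d}\,\rho(t),\qquad\rho(t)=P_{(R_{t-}+1)e_1}\big[X_s\notin A_{t-s}\mbox{ for }0<s\le t\big].$$

Let $\chi(S)$ be $S^{-1/4}$, $(\log S)^{-1/2}$ or $1$ according as $d=2$, $d=3$ or $d\ge4$. For the half line $\Lambda=\{je_1:j\le0\}$ we have
\begin{equation}\label{half}
P_{e_1}[H_\Lambda>S]\ge c\chi(S)\qquad(S\ge2).
\end{equation}
For $d=2,3$ see \cite{La}, Section 2.4; for $d\ge4$ this is the transience of the last $d-1$ coordinates.

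With a large constant $K$ to be chosen, put
$$S_l=2^lKv_d(\mu)^{-2},\qquad a_l=6\cdot2^{3l/4}\sqrt{S_0}\qquad(l=0,1,\dots).$$
A {\it block of level $l$} is an interval $(iS_l,(i+1)S_l]$ with $i=0,1,\dots$. Call it {\it rich} if $R$ increases by at least $a_l$ on it. For $t>S_l$ let $I_l(t)$ be the last block of level $l$ that ends before $t$; it lies in $[t-2S_l,t)$. We claim that
\begin{equation}\label{low}
\rho(t)\ge c\chi(2S_j)\quad\mbox{if $I_l(t)$ is rich for all $l\ge j$ for which it is defined.}
\end{equation}

Move the tip to the origin, and let $Y_s$ be the displacement of the first coordinate of the walk. Under the hypothesis of (\ref{low}), the tip has receded by at least $a_l$ at all backward times $s\in[2S_l,t]$, $l\ge j$. So the walk avoids the needle if both of the following hold:
$$H_\Lambda>2S_j;\qquad\quad \min_{s\le4S_l}Y_s\ge-a_l\ \mbox{ for all }l\ge0.$$
By Kolmogorov's inequality the second event has probability at least $1-\sum_l4S_l/a_l^2\ge1/2$. Given the other coordinates, both events are increasing in the positive jumps of $Y$ and decreasing in its negative jumps. The Harris inequality and (\ref{half}) now give (\ref{low}).

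Call a block of level $j$ {\it supported} if, for $t$ in the block, all the blocks $I_l(t)$ with $l>j$ are rich. This is determined at the start of the block. Call a block {\it defective} if it is supported but not rich. On a supported block the intensity is at least $c\mu\chi(4S_j)$, and
$$c\mu\chi(4S_j)S_j\ge c'\,2^{3j/4}\mu\chi(S_0)S_0\ge2a_j$$
for large $K$. The last inequality holds because $\mu\chi(S_0)\sqrt{S_0}\to\infty$ as $K\to\infty$, uniformly in $\mu$. By the lower tail bound for a Poisson variable, a block of level $j$ is defective with conditional probability at most $q_j=e^{-a_j/4}$, given the past at its start. We fix $K$ so large that also $\sum_jq_j\le1/8$.

Call $t$ {\it bad} if some $I_l(t)$ is not rich. A block that is neither rich nor defective is preceded by a block of some higher level $l'$ that is not rich and starts at most $2S_{l'}$ earlier. Only finitely many levels occur before time $t$. Iterating, we see that if $t$ is bad, then $[t-4S_l,t]$ contains a defective block of level $l$ for some $l$.

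Let $b_l(n)$ be the proportion of defective blocks among the first $n$ blocks of level $l$, with $b_l(0)=0$. The bad times in $[0,t]$ have measure at most
$$4t\sum_lb_l(\lfloor t/S_l\rfloor).$$
For each $l$, the indicators of the defective blocks are dominated by independent Bernoulli variables of mean $q_l$. Hence $\limsup_nb_l(n)\le q_l$ a.s., and the maximal ergodic inequality gives $\Prob[\sup_nb_l(n)>\sqrt{q_l}\,]\le\sqrt{q_l}$. By the Borel--Cantelli lemma $\sum_l\sup_nb_l(n)<\infty$ a.s. Dominated convergence now shows that the bad times have upper density at most $4\sum_lq_l\le1/2$.

At all other times (\ref{low}) holds with $j=0$, and the intensity is at least $c\mu\chi(2S_0)\ge c'v_d(\mu)$. A counting process whose continuous compensator tends to infinity is a.s.\ asymptotic to it. The lower bound follows. \qed

\end{document}
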